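\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mbI}{\mathbf{I}}
\newcommand{\mbt}{\mathbf{t}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\DY}{\mathbb{D}Y}
\newcommand{\ad}{\operatorname{ad}}
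\newcommand{\wS}{\widehat{\Sigma}}

\title{A product formula for the universal $R$-matrix of the Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mfg$ be a complex simple Lie algebra and $\mcR(z)=\mcR^+(z)\mcR^0(z)\mcR^-(z)$ the universal $R$-matrix of its Yangian. Khoroshkin and Tolstoy conjectured in 1996 that the factors $\mcR^\pm$ are ordered products of exponentials of root vectors of the Yangian double, taken in a convex order on real affine roots.

We prove such a formula for every $\mfg$, with explicit convex orders and with root vectors given by iterated commutators. We also show that the order cannot be arbitrary: for $\mfsl_3$ there is a convex order for which no choice of root vectors works. The proof combines the formal shift operator and the translation automorphisms of the Yangian double to reduce the formula to a single identity in the tensor square of the Yangian. This identity is established for cominuscule and for Heisenberg parabolic subalgebras, the latter being needed in types $\mathsf{E}_8$, $\mathsf{F}_4$ and $\mathsf{G}_2$.
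\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}

\subsection{}
This article concerns the universal $R$-matrix $\mcR(z)\in (Y\otimes Y)[\![z^{-1}]\!]$ of the Yangian $Y=Y_\hbar\mfg$ of a complex simple Lie algebra $\mfg$. Drinfeld \cite{Dr85} obtained this series by a cohomological argument. Gautam, Toledano Laredo and Wendlandt \cite{GTLW} later constructed it as a product
\[
\mcR(z)=\mcR^+(z)\,\mcR^0(z)\,\mcR^-(z),
\]
in which the middle factor is given by an explicit formula and the outer factors by a recursion. Khoroshkin and Tolstoy \cite[\S5]{KT96} had conjectured a closed form for the outer factors: in the Yangian double $\DY$, they should be ordered products of exponentials indexed by real affine roots. We prove a formula of this kind for every $\mfg$.

Our main tool is the formal shift operator
\[
\Phi_z:\DY\to Y[z;z^{-1}]\!]
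\]
of Wendlandt \cite{W1}. It extends the shift homomorphism of $Y$ to the double, and it is built by inverting operators of the form $z\pm\ad(T)$, where $T$ is a Cartan element of degree one. The recursion for $\mcR^-(z)$ is solved by inverting operators of the same form, and this is what links the two constructions.

\subsection{}
The shape of the formula can be seen at first order in $\hbar$. Let $\Sigma_+$ be the set of positive roots of $\mfg$, and let $e_\gamma,f_\gamma$ be dual root vectors. The classical limit of $\Phi_z$ is the substitution $t\mapsto t+z$ on $\mfg[t^{\pm1}]$, and the lower triangular part of the rational $r$-matrix is
\[
\sum_{\gamma\in\Sigma_+}\frac{f_\gamma\otimes e_\gamma}{z+t_1-t_2}
=-\sum_{\gamma\in\Sigma_+}\sum_{k\geq0}f_\gamma t^k\otimes e_\gamma (t-z)^{-k-1}.
\]
There is one summand for each element of
\[
\wS=\{\gamma+k\delta:\gamma\in\Sigma_+,\ k\in\N\}.
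\]
The conjecture predicts that $\mcR^-(z)$ is obtained by lifting each summand to a pure tensor, exponentiating, and multiplying the results in a convex order. Here a total order $\prec$ on $\wS$ is \emph{convex} if $a\prec a+b\prec b$ whenever $a\prec b$ and $a+b\in\wS$.

\subsection{}
Our main result is the following theorem. Admissible enumerations are introduced in Definition \ref{D:adm}, and every Dynkin diagram has one.

\begin{theorem}\label{T:Main}
Let $\mfg$ be a complex simple Lie algebra. Each admissible enumeration of its simple roots determines a convex order $\prec$ on $\wS$ and elements $x^\pm_{\gamma,k}\in\DY$, for $\gamma\in\Sigma_+$ and $k\in\Z$, with the following properties.
\begin{enumerate}[font=\upshape]
\item\label{Main:1} Each $x^\pm_{\gamma,k}$ is a scalar multiple of an iterated commutator of the generators $x^\pm_{jr}$. It has weight $\pm\gamma$ and degree $k$, and lies in $Y$ if $k\geq 0$.
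\item\label{Main:2} One has
\begin{align*}
\mcR^+(z)&=\overrightarrow{\prod_{\gamma+k\delta\in\wS}}\exp\left(-\hbar\, x^+_{\gamma,k}\otimes\Phi_{-z}(x^-_{\gamma,-k-1})\right),\\
\mcR^-(z)&=\overleftarrow{\prod_{\gamma+k\delta\in\wS}}\exp\left(-\hbar\, x^-_{\gamma,k}\otimes\Phi_{-z}(x^+_{\gamma,-k-1})\right),
\end{align*}
where the arrows point in the direction of increasing order.
\end{enumerate}
\end{theorem}

The order and the root vectors are defined explicitly in Section \ref{sec:Roots}. By \cite{W2}, the injection $1\otimes\Phi_{-z}$ carries the Gauss factors of the universal $R$-matrix of the Yangian double to those of $\mcR(z)$. Deleting $\Phi_{-z}$ from Part \eqref{Main:2} therefore gives the formula in the setting of \cite{KT96}.

One may ask whether every convex order admits such a formula. The answer is negative.

\begin{theorem}\label{T:Counter}
Let $\mfg=\mfsl_3$, with simple roots $\alpha,\beta$. For the convex order
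\[
\alpha\prec\alpha+\delta\prec\cdots\prec\alpha+\beta\prec\alpha+\beta+\delta\prec\cdots\prec\beta\prec\beta+\delta\prec\cdots,
\]
the formula for $\mcR^-(z)$ in Theorem \ref{T:Main} fails for every choice of root vectors.
\end{theorem}

Thus the conjecture holds in all types as the assertion that a convex product formula exists, and fails as an assertion about all orders that are convex in the above sense. We do not classify the orders for which it holds.

\subsection{}
For quantum affine algebras, the corresponding formula is due to Khoroshkin--Tolstoy \cite{KT92} and Damiani \cite{Dam}. Damiani's proof rests on the action of the affine braid group, and we use no counterpart of this action. For the Yangian double, the formula for $\mfsl_2$ was proved in \cite{KT96}. Wendlandt \cite{W2} proved that the Yangian double is the quantum double of $Y$, as also predicted in \cite{KT96}, and pointed out in \S1.3 of that paper that the product formulas were still conjectural.

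The closest recent work is that of Zhang, who introduced Theta series for Yangians and proved their polynomiality \cite{Zh1}, and then related them to the unitriangular factors of the $R$-matrix \cite{Zh2}. Explicit formulas for Theta series in type $\mathsf{A}$ were obtained by Milot \cite{Mil}. The element $\Theta$ of Theorem \ref{T:Theta} below plays the role of a Theta series, and Proposition \ref{P:exist} is the counterpart of Zhang's polynomiality theorem. Our proofs do not use these results. To our knowledge, a product formula valid in all types has not appeared before.

\subsection{}
We now describe the proof. The series $\mcR^-(z)$ is characterized by a linear equation found in \cite{GTLW}, similar to that of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}. Removing a node $i$ from the Dynkin diagram splits $\mcR^-(z)$ into a Levi factor and a parabolic factor. We show that the parabolic factor is the product of the translates of one element $\Theta$ under the translation automorphism $\mbt_i$ of $\DY$. This use of periodicity is familiar from the quantum affine case.

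If $i$ is cominuscule, $\Theta$ is a single exponential. In types $\mathsf{E}_8$, $\mathsf{F}_4$ and $\mathsf{G}_2$ there is no such node, and we use the Heisenberg parabolic subalgebra. A direct verification would then involve the quartic invariant of a Freudenthal triple system. We avoid it by checking the equation for $\Theta$ only modulo a small subalgebra. Kostant's theorem and a parity argument then show that the error term vanishes.

\subsection{Outline}
Section \ref{sec:Def} collects the results on $Y$, $\DY$ and $\mcR(z)$ that we use. Section \ref{sec:Roots} defines the root vectors and the convex orders. In Section \ref{sec:Theta} we state the equation for $\Theta$ and prove it for cominuscule nodes, and in Section \ref{sec:Heis} we prove it for nodes of Heisenberg type. Theorems \ref{T:Main} and \ref{T:Counter} are deduced in Section \ref{sec:Prod}.

\section{Yangians and Yangian doubles}\label{sec:Def}

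Let $\mfg=\mfn^-\oplus\mfh\oplus\mfn^+$ be a simple Lie algebra with simple roots $\{\alpha_i\}_{i\in\mbI}$, Cartan matrix $(a_{ij})$ and highest root $\theta$. We identify $\mfh$ with $\mfh^*$ using the invariant form for which $(\theta,\theta)=2$, and put $d_{ij}=(\alpha_i,\alpha_j)/2$. Changing the normalization of the form amounts to rescaling $\hbar$ and the generators below. We write $Q_+=\sum_i\N\alpha_i$ and $\{a,b\}=ab+ba$. Tensor products of $\C[\hbar]$-modules are taken over $\C[\hbar]$.

\subsection{The Yangian}
\begin{definition}\label{D:Y}
The Yangian $Y$ is the $\C[\hbar]$-algebra with generators $x^\pm_{ir},h_{ir}$, for $i\in\mbI$ and $r\in\N$, and relations
\begin{gather*}
[h_{ir},h_{js}]=0,\qquad [h_{i0},x^\pm_{js}]=\pm2d_{ij}x^\pm_{js},\qquad [x^+_{ir},x^-_{js}]=\delta_{ij}h_{i,r+s},\\
[h_{i,r+1},x^\pm_{js}]-[h_{ir},x^\pm_{j,s+1}]=\pm\hbar d_{ij}\{h_{ir},x^\pm_{js}\},\\
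[x^\pm_{i,r+1},x^\pm_{js}]-[x^\pm_{ir},x^\pm_{j,s+1}]=\pm\hbar d_{ij}\{x^\pm_{ir},x^\pm_{js}\},\\
\sum_{\pi\in S_m}\ad(x^\pm_{i,r_{\pi(1)}})\cdots\ad(x^\pm_{i,r_{\pi(m)}})\,x^\pm_{js}=0\qquad(i\neq j,\ m=1-a_{ij}).
\end{gather*}
\end{definition}

It is graded by $\deg\hbar=1$ and $\deg x^\pm_{ir}=\deg h_{ir}=r$. Its degree zero part is $U(\mfg)$, with $h_{i0}=\alpha_i$. Let $Y^\pm$ be the subalgebra generated by the $x^\pm_{ir}$. Define a linear map $T:\mfh\to Y$ by $T(\alpha_i)=h_{i1}-\frac{\hbar}{2}h_{i0}^2$. The relations give
\begin{equation}\label{eq:T}
[T(h),x^\pm_{jr}]=\pm\alpha_j(h)\,x^\pm_{j,r+1}.
\end{equation}
They also show that there are commuting $\C[\hbar]$-linear anti-involutions $\omega$ and $\varsigma$ of $Y$ such that
\begin{gather*}
\omega(x^\pm_{ir})=x^\mp_{ir},\qquad\omega(h_{ir})=h_{ir},\\
\varsigma(x^\pm_{ir})=(-1)^{r+1}x^\pm_{ir},\qquad\varsigma(h_{ir})=(-1)^{r+1}h_{ir}.
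\end{gather*}
Both fix $T(h)$, and $\varsigma=-1$ on $\mfg$. For $\gamma\in\Sigma_+$, choose $e_\gamma\in\mfg_\gamma$ such that $f_\gamma=\omega(e_\gamma)$ satisfies $(e_\gamma,f_\gamma)=1$. This determines $e_\gamma$ up to sign. Set
\[
\mcT(h)=T(h)\otimes1+1\otimes T(h),\qquad r(h)=\sum_{\gamma\in\Sigma_+}\gamma(h)\,f_\gamma\otimes e_\gamma .
\]
We use three standard facts. For the first see \cite{Lev}, and for the others see \cite{Dr88,GRW,GNW}.

\begin{proposition}\label{P:basic}
\leavevmode
\begin{enumerate}[font=\upshape]
\item $Y$ is free over $\C[\hbar]$ and $Y/\hbar Y=U(\mfg[t])$. Moreover, $Y^\pm\cap\hbar Y=\hbar Y^\pm$ and $Y^\pm/\hbar Y^\pm=U(\mfn^\pm[t])$.
\item There is a linear map $J:\mfg\to Y$ with $[x,J(y)]=J([x,y])$ for $x,y\in\mfg$, and
\[
J(h)=T(h)+\frac{\hbar}{4}\sum_{\gamma\in\Sigma_+}\gamma(h)\{e_\gamma,f_\gamma\}\qquad(h\in\mfh).
\]
\item There is an algebra homomorphism $\Delta:Y\to Y\otimes Y$ with $\Delta(x)=x\otimes1+1\otimes x$ for $x\in\mfg$, and $\Delta(T(h))=\mcT(h)-\hbar\, r(h)$.
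\end{enumerate}
\end{proposition}

By (1), the ordered monomials in homogeneous lifts of a homogeneous basis of $\mfg[t]$ form a $\C[\hbar]$-basis of $Y$. By (2), $Y$ is generated by $\mfg$ and $J(\mfg)$, so the adjoint action of $\mfg$ on $Y$ is locally finite.

\subsection{The formal shift operator}
Let $\DY$ be the $\Z$-graded $\C[\hbar]$-algebra obtained from Definition \ref{D:Y} by letting the indices $r,s,r_1,\dots,r_m$ range over $\Z$. Its $\hbar$-adic completion is the Yangian double. The relation \eqref{eq:T} holds in $\DY$, and $\omega$ extends to $\DY$ by the same formulas. Let $\lambda_i\in\mfh$ be defined by $\alpha_j(\lambda_i)=\delta_{ij}$.

\begin{theorem}[{\cite[Prop.~2.8, Thm.~4.3, Cor.~4.4]{W1}}]\label{T:W}
\leavevmode
\begin{enumerate}[font=\upshape]
\item The natural homomorphism $Y\to\DY$ is injective.
\item For $i\in\mbI$, there is an automorphism $\mbt_i$ of $\DY$ which fixes each $h_{jr}$ and sends $x^\pm_{jr}$ to $x^\pm_{j,r\pm\delta_{ij}}$.
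\item There is a homomorphism $\Phi_z:\DY\to Y[z;z^{-1}]\!]$ which is the identity on $\mfg$ and satisfies
\[
\Phi_z(T(h))=T(h)+zh,\qquad\Phi_z(x^\pm_{ik})=(z\pm\ad T(\lambda_i))^k\,x^\pm_{i0}\qquad(k\in\Z).
\]
It maps elements of degree $d$ into $z^dY[\![z^{-1}]\!]$.
\end{enumerate}
\end{theorem}

These formulas show that $\omega\mbt_i=\mbt_i^{-1}\omega$ and $\omega\Phi_z=\Phi_z\omega$.

\subsection{The universal $R$-matrix}
Let $Y_\beta$ be the weight space of $Y$ of weight $\beta$, and consider the algebra
\[
\mcB=\prod_{\beta\in Q_+}(Y_{-\beta}\otimes Y_\beta)[z;z^{-1}]\!].
\]
We write $X_\beta$ for the components of $X\in\mcB$. The following result is proved in \cite[\S\S4 and 7]{GTLW}; see \cite{W2} for the version over $\C[\hbar]$.

\begin{theorem}\label{T:GTLW}
The factor $\mcR^-(z)$ of $\mcR(z)$ lies in $\mcB$, has $\mcR^-(z)_0=1$, and satisfies
\begin{equation}\label{eq:R}
[\mcT(h)+z\,h\otimes1,\ \mcR^-(z)]=-\hbar\,\mcR^-(z)\,r(h)\qquad\text{for all }h\in\mfh .
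\end{equation}
The factor $\mcR^+(z)$ equals $\mcR^-_{21}(-z)^{-1}$.
\end{theorem}

For $K\subset\mbI$, let $\mcB_K\subset\mcB$ consist of the elements whose components vanish unless $\beta$ is supported on $K$. Let $r_K(h)$ be the part of $r(h)$ which lies in $\mcB_K$.

\begin{lemma}\label{L:uniq}
Fix $h\in\mfh$. A solution $X\in\mcB_K$ of $[\mcT(h)+z\,h\otimes1,X]=-\hbar X r_K(h)$ is determined by its components $X_\beta$ with $\beta(h)=0$.
\end{lemma}
\begin{proof}
The equation expresses $(\ad\mcT(h)-z\beta(h))X_\beta$ through components of smaller height. If $\beta(h)\neq0$, this operator is invertible on Laurent series in $z^{-1}$.
\end{proof}

\begin{lemma}\label{L:plus}
One has $\mcR^+(z)=(\omega\otimes\omega)\mcR^-(z)$.
\end{lemma}
\begin{proof}
Put $X(z)=(\omega\otimes\omega)\mcR^-_{21}(-z)\in\mcB$. On $\mcB$ we have $\ad(1\otimes h)=-\ad(h\otimes1)$. Hence \eqref{eq:R} gives $[\mcT(h)+z\,h\otimes1,X]=\hbar\, r(h)X$, so $X^{-1}$ satisfies \eqref{eq:R}. Lemma \ref{L:uniq}, with $h=\sum_i\lambda_i$, yields $X(z)^{-1}=\mcR^-(z)$, which is the assertion.
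\end{proof}

\section{Root vectors and convex orders}\label{sec:Roots}

\subsection{Special nodes}\label{ssec:special}
Fix $i\in\mbI$ and write $\alpha=\alpha_i$, $\lambda=\lambda_i$ and $\mbt=\mbt_i$. Let $\mfg_n$ be the $n$-eigenspace of $\ad\lambda$, and set
\[
\mfu=\bigoplus_{n>0}\mfg_n,\qquad\Sigma_n=\{\gamma\in\Sigma_+:\gamma(\lambda)=n\}.
\]
The $\mfg_0$-module $\mfg_1$ is irreducible with lowest weight $\alpha$, and it generates $\mfu$.

\begin{definition}
The node $i$ is \emph{cominuscule} if $\theta(\lambda)=1$. It is of \emph{Heisenberg type} if $\lambda=\theta$ and $(\alpha,\alpha)=(\theta,\theta)=2$. In either case it is called \emph{special}.
\end{definition}

Cominuscule nodes exist in all types other than $\mathsf{E}_8$, $\mathsf{F}_4$ and $\mathsf{G}_2$. In these three types, the node adjacent to the affine node is of Heisenberg type.

If $i$ is cominuscule, then $\mfu=\mfg_1$ is abelian, and we put $\Sigma'=\Sigma_1$ and $\Sigma''=\emptyset$.

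If $i$ is of Heisenberg type, then $\mfu=\mfg_1\oplus\C e_\theta$ is a Heisenberg algebra, and $\dim\mfg_1\geq4$. For $\gamma\in\Sigma_1$, the integers $(\gamma,\alpha)$ and $(\theta-\gamma,\alpha)$ have sum $1$. Therefore $\gamma\mapsto\theta-\gamma$ interchanges the two sets
\[
\Sigma'=\{\gamma\in\Sigma_1:(\gamma,\alpha)\geq1\},\qquad\Sigma''=\{\gamma\in\Sigma_1:(\gamma,\alpha)\leq0\}.
\]
For $\gamma\in\Sigma'$, the vector $v=[f_\gamma,e_\theta]$ satisfies $(v,\omega v)=1$ and $[e_\gamma,v]=e_\theta$. We may thus fix signs so that
\begin{equation}\label{eq:signs}
[e_\gamma,e_{\theta-\gamma}]=e_\theta\qquad(\gamma\in\Sigma').
\end{equation}

\subsection{Root vectors}\label{ssec:vectors}
Let $i$ be special. Define elements of $\DY$ by
\[
x^+_{\gamma,k}=\mbt^k(e_\gamma)\qquad(\gamma\in\Sigma_1,\ k\in\Z).
\]
If $i$ is of Heisenberg type, define in addition
\[
x^+_{\theta,n}=[x^+_{\alpha,n-m},\,x^+_{\theta-\alpha,m}]\qquad(n\in\Z),
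\]
where $m$ is $n/2$ rounded towards zero. In all cases put $x^-_{\gamma,k}=\omega(x^+_{\gamma,k})$.

For $\gamma\in\Sigma_1$, the vector $e_\gamma$ is a multiple of an iterated commutator of $x^+_{i0}$ with elements $x^+_{j0}$, $j\neq i$. The latter are fixed by $\mbt$, so $x^+_{\gamma,k}$ is obtained by replacing $x^+_{i0}$ with $x^+_{ik}$. It follows that the elements just defined satisfy Part \eqref{Main:1} of Theorem \ref{T:Main}.

Since $T(\lambda)$ commutes with $x^+_{j0}$ for $j\neq i$, it also follows that
\begin{equation}\label{eq:shift}
[T(\lambda),x^+_{\gamma,k}]=x^+_{\gamma,k+1},\qquad\Phi_{-z}(x^+_{\gamma,k})=(\ad T(\lambda)-z)^ke_\gamma\qquad(\gamma\in\Sigma_1).
\end{equation}

Next, assign a \emph{position} to each $\gamma+k\delta\in\wS$ with $\gamma(\lambda)>0$:
\[
\operatorname{pos}(\gamma+k\delta)=
\begin{cases}
k&\text{if }\gamma\in\Sigma',\\
k+\frac12&\text{if }\gamma\in\Sigma'',\\
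\frac k2+\frac14&\text{if }\gamma\in\Sigma_2.
\end{cases}
\]
We order these elements by position, then by the height of $\gamma$, and break the remaining ties arbitrarily.

\subsection{Admissible enumerations}
For a connected subdiagram $K\subset\mbI$, let $\mfg_K\subset\mfg$ be the corresponding simple subalgebra, with the restricted form. Its Yangian and Yangian double map naturally to $Y$ and $\DY$, compatibly with $T$, $\omega$, $\mbt_i$ and $\Phi_z$. We apply the constructions of this section, and later the results of Sections \ref{sec:Theta}, \ref{sec:Heis} and \ref{ssec:par}, to $\mfg_K$ as well as to $\mfg$. The normalization of the form is used only for nodes of Heisenberg type, where it is part of the definition.

\begin{definition}\label{D:adm}
Let $i_1,\dots,i_\ell$ be an enumeration of $\mbI$. Put $\mbI_m=\{i_m,\dots,i_\ell\}$, and let $K_m$ be the connected component of $\mbI_m$ which contains $i_m$. The enumeration is \emph{admissible} if $i_m$ is a special node of $K_m$ for every $m$.
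\end{definition}

Admissible enumerations exist, because a proper subdiagram of $\mbI$ has no component of type $\mathsf{E}_8$, $\mathsf{F}_4$ or $\mathsf{G}_2$. Fix one. The $m$-th \emph{block} of $\wS$ consists of the $\gamma+k\delta$ such that $\gamma$ is a root of $\mfg_{K_m}$ involving $\alpha_{i_m}$. The blocks partition $\wS$. Applying Section \ref{ssec:vectors} to $(\mfg_{K_m},i_m)$ for each $m$, we obtain elements $x^\pm_{\gamma,k}$ for all $\gamma\in\Sigma_+$, and an order on each block. Let $\prec$ be the total order which extends these orders and lists the blocks by increasing $m$.

\begin{lemma}\label{L:convex}
The order $\prec$ is convex.
\end{lemma}
\begin{proof}
Let $a=\gamma+k\delta$ and $b=\beta+l\delta$ lie in blocks $m\leq m'$, and suppose that $\gamma+\beta$ is a root. Then $a+b$ lies in block $m$. We use the notation of Section \ref{ssec:special} for $(\mfg_{K_m},i_m)$.

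Suppose $m<m'$. Then $a+b\prec b$, and $\gamma,\gamma+\beta\in\Sigma_1$. Since $(\beta,\alpha)\leq0$, the root $\gamma+\beta$ lies in $\Sigma''$ whenever $\gamma$ does. Hence $\operatorname{pos}(a)\leq\operatorname{pos}(a+b)$. As $\gamma+\beta$ has greater height than $\gamma$, we get $a\prec a+b$.

Suppose $m=m'$. Then $i_m$ is of Heisenberg type and $\gamma+\beta=\theta$, say with $\gamma\in\Sigma'$. The position of $a+b$ is the mean of the distinct numbers $k$ and $l+\frac12$, which are the positions of $a$ and $b$.
\end{proof}

For example, let $\mfg$ be of type $\mathsf{G}_2$, with long simple root $\alpha$ and short simple root $\beta$. Then $\theta=2\alpha+3\beta$, and the first block is
\[
\alpha\prec\alpha+\beta\prec\theta\prec\alpha+2\beta\prec\alpha+3\beta\prec\theta+\delta\prec\alpha+\delta\prec\alpha+\beta+\delta\prec\theta+2\delta\prec\cdots.
\]
The second block is $\beta\prec\beta+\delta\prec\cdots$.

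\section{The element $\Theta$}\label{sec:Theta}

Throughout this section and the next, $i$ is a fixed special node. We abbreviate
\[
T=T(\lambda),\qquad\mcT=\mcT(\lambda),\qquad r=r(\lambda),\qquad\sigma=\ad T.
\]
The word \emph{weight} now refers to the eigenvalues of $\ad\lambda$, and $Y^{(n)}$ is the subspace of $Y$ of weight $n$. Both $\sigma$ and $\mbt$ commute with $\ad\mfg_0$. For $x\in\mfg_1$ and $y\in\mfg_{-1}$, we put
\[
x'=\mbt(x)=\sigma(x),\qquad y'=\mbt^{-1}(y)=-\sigma(y).
\]
The equalities follow from \eqref{eq:shift} and its image under $\omega$. Note that $\omega(x')=\omega(x)'$.

\subsection{The equation}
Consider the algebra $\mcA=\prod_{n\geq0}Y\otimes Y^{(n)}$. The $n$-th component $X_n$ of $X\in\mcA$ is called its part of \emph{order} $n$. We say that $X$ is \emph{balanced} if $X_n\in Y^{(-n)}\otimes Y^{(n)}$ for all $n$. Since $\mfg_1$ generates $\mfu$, the elements
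\[
\rho_1=(\mbt^{-1}\otimes1)(r),\qquad\rho_2=(1\otimes\mbt)(r)
\]
lie in $Y\otimes Y$, and they are balanced.

If $i$ is cominuscule, define
\[
\Theta=\exp(-\hbar B),\qquad B=\sum_{\gamma\in\Sigma_1}f_\gamma\otimes e_\gamma.
\]
If $i$ is of Heisenberg type, put $Z_1=[e_\alpha,e'_{\theta-\alpha}]$ and $Z_2=[e'_\alpha,e_{\theta-\alpha}]$, and define
\begin{gather*}
\Theta=\exp(-\hbar B_2)\exp(-\hbar B_1),\\
B_1=\sum_{\gamma\in\Sigma'}f_\gamma\otimes e_\gamma+f_\theta\otimes Z_1,\qquad
B_2=\sum_{\gamma\in\Sigma''}f_\gamma\otimes e_\gamma+\omega(Z_2)\otimes e_\theta .
\end{gather*}

\begin{theorem}\label{T:Theta}
In each of the sums $B$, $B_1$ and $B_2$, the summands commute. The element $\Theta\in\mcA$ satisfies
\begin{equation}\label{eq:Theta}
(\mcT-\hbar\rho_1)\,\Theta=\Theta\,(\mcT-\hbar\rho_2).
\end{equation}
\end{theorem}

The cominuscule case is proved in Section \ref{ssec:comin}, and the Heisenberg case in Section \ref{sec:Heis}.

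\subsection{Commutation relations}
If $i$ is of Heisenberg type, write $E=e_\theta$ and $F=f_\theta$, so that $[E,F]=\lambda$. Define a symplectic form on $\mfg_1$ and an element $Z\in Y$ by
\[
[x,y]=\langle x,y\rangle E,\qquad Z=J(E)+\frac\hbar4\{E,\lambda\}.
\]
If $i$ is cominuscule, let $E$, $F$, $Z$ and $\langle\,,\,\rangle$ be zero. Let $\{u_\mu\}$ and $\{u^\mu\}$ be dual bases of $\mfg_0$, and set
\[
Q(x,y)=\frac14\sum_\mu\{[u_\mu,x],[u^\mu,y]\}\in U(\mfu)\qquad(x,y\in\mfg_1).
\]
This expression is symmetric in $x$ and $y$.

\begin{lemma}\label{L:rel}
For $x,y\in\mfg_1$, one has
\begin{gather}
[x',y]=\langle x,y\rangle Z+\hbar\, Q(x,y),\label{eq:rel1}\\
[Z,y]=\frac\hbar2Ey,\qquad[Z,E]=\hbar E^2,\qquad\sigma(E)=2Z.\label{eq:rel2}
\end{gather}
\end{lemma}
\begin{proof}
Let $C$ be the Casimir element of $\mfg$ and $C_0=\sum_\mu u_\mu u^\mu$. Then
\[
\sum_{\gamma\in\Sigma_+}\gamma(\lambda)\{e_\gamma,f_\gamma\}=C-C_0+\{E,F\}.
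\]
As $C$ commutes with $\mfg$, Proposition \ref{P:basic} gives
\[
x'=J(x)+\frac\hbar4\big[C_0-\{E,F\},x\big]
=J(x)+\frac\hbar4\Big(\sum_\mu\{u_\mu,[u^\mu,x]\}-\{E,[F,x]\}\Big).
\]
We have $[[u^\mu,x],y]=(u^\mu,[x,[y,F]])E$. Taking the commutator with $y$, we therefore find
\[
[x',y]=J([x,y])+\hbar\, Q(x,y)+\frac\hbar4\big\{E,\,[x,[y,F]]-[y,[x,F]]\big\}.
\]
The last anticommutator equals $\langle x,y\rangle\{E,\lambda\}$, which proves \eqref{eq:rel1}. The first two identities in \eqref{eq:rel2} follow from the definition of $Z$. For the third, choose $x,y$ with $\langle x,y\rangle=1$. Then $\sigma(E)=[x',y]-[y',x]=2Z$.
\end{proof}

\subsection{Cominuscule nodes}\label{ssec:comin}
Suppose that $i$ is cominuscule. The summands of $B$ commute because $\mfg_{\pm1}$ are abelian. In the sums below, the indices run over $\Sigma_1$. We have
\[
Q(e_a,e_b)=\frac12\sum_{c,d}N_{ab}^{cd}\,e_ce_d,\qquad N^{cd}_{ab}=([e_a,f_c],[e_b,f_d]).
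\]
Since $\omega$ preserves the form, $N_{ab}^{cd}=N_{cd}^{ab}$. Put
\[
P=\frac12\sum_{a,b,c,d}N^{cd}_{ab}\,f_af_b\otimes e_ce_d,
\]
which commutes with $B$. Here $\rho_1=\sum_af'_a\otimes e_a$ and $\rho_2=\sum_af_a\otimes e'_a$. From \eqref{eq:rel1} and its image under $\omega$, we obtain
\[
[B,\mcT]=\rho_1-\rho_2,\qquad[B,\rho_1]=\hbar P,\qquad[B,\rho_2]=-\hbar P.
\]
Consequently,
\[
e^{\hbar B}(\mcT-\hbar\rho_1)e^{-\hbar B}=\big(\mcT+\hbar(\rho_1-\rho_2)+\hbar^3P\big)-\hbar\big(\rho_1+\hbar^2P\big)=\mcT-\hbar\rho_2 .
\]
This is \eqref{eq:Theta}.\qed

\section{Nodes of Heisenberg type}\label{sec:Heis}

We now assume that $i$ is of Heisenberg type. We first show that $\Theta$ satisfies \eqref{eq:Theta} modulo a subalgebra $\mathsf{A}$. We then show that \eqref{eq:Theta} has a solution in $\mcA$, and finally we compare the two.

\subsection{The subalgebra $\mathsf{A}$}
Let $A^+\subset Y^+$ be the $\C[\hbar]$-subalgebra generated by $\mfu$ and $Z$. Put $A^-=\omega(A^+)$ and $\mathsf{A}=A^-\otimes A^+$. By \eqref{eq:rel2}, $Z\equiv Et$ modulo $\hbar$, and $A^+$ is spanned by the ordered monomials in $Z$ and a basis of $\mfu$. These monomials are part of a basis of $Y$. Hence $A^+$ is a free direct summand of $Y$, and
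\[
A^+/\hbar A^+=U(\mfa^+),\qquad\mfa^+=\mfu\oplus\C Et.
\]
The same holds for $A^-$, with $\mfa^-=\mfg_{-1}\oplus\C F\oplus\C Ft$. Set $E''=\mbt(E)$, so that
\begin{equation}\label{eq:Epp}
[x',y']=\langle x,y\rangle E''\qquad(x,y\in\mfg_1).
\end{equation}

\begin{lemma}\label{L:norm}
For $x\in\mfg_1$, the operators $\ad x'$ and $\ad E''$ preserve $A^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:rel1}, $[x',U(\mfu)]\subset A^+$. Since $\dim\mfg_1\geq4$, there are $y,w\in\mfg_1$ with $\langle y,w\rangle=1$ and $\langle x,y\rangle=\langle x,w\rangle=0$. Then $Z=[y',w]-\hbar Q(y,w)$ and $[x',y']=0$. Therefore
\[
[x',Z]=\hbar[y',Q(x,w)]-\hbar[x',Q(y,w)]\in A^+ .
\]
The assertion for $E''$ follows from \eqref{eq:Epp}.
\end{proof}

A \emph{frame} is a basis $\{p_a,\bar p_a\}$ of $\mfg_1$ which is orthonormal for the form $(x,\omega y)$ and satisfies
\[
\langle p_a,\bar p_b\rangle=\delta_{ab},\qquad\langle p_a,p_b\rangle=\langle\bar p_a,\bar p_b\rangle=0 .
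\]
By \eqref{eq:signs}, the vectors $p_\gamma=e_\gamma$ and $\bar p_\gamma=e_{\theta-\gamma}$, for $\gamma\in\Sigma'$, form a frame. We call it the standard frame.

\begin{lemma}\label{L:sZ}
For any frame,
\[
\sigma(Z)\equiv2E''+\frac\hbar2\sum_a(p_a\bar p_a'-\bar p_ap_a')\mod A^+ .
\]
\end{lemma}
\begin{proof}
Call an element \emph{invariant} if it commutes with $[\mfg_0,\mfg_0]$. We claim that every invariant element $v$ of $U(\mfn^+[t])$ lies in $U(\mfu[t])$. By symmetrization, we may regard $v$ as an element of $S(\mfn^+[t])$. For $\beta\in\Sigma_0$, the terms of $[f_\beta,v]$ which involve $\mfh[t]$ add up to
\[
\sum_k\big([f_\beta,e_\beta]t^k\big)\,\frac{\partial v}{\partial(e_\beta t^k)}.
\]
All these partial derivatives must therefore vanish, which proves the claim.

The element $\sigma(Z)-2E''\in Y^+$ is invariant, has weight $2$ and degree $2$, and vanishes modulo $\hbar$. It thus equals $\hbar W$, where $W\in Y^+$ is invariant, of weight $2$ and degree $1$. By the claim,
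\[
W\equiv c\,Et+\sum_{\gamma\in\Sigma_1}b_\gamma\cdot(e_\gamma t)\mod\hbar
\]
for unique $c\in\C$ and $b_\gamma\in\mfg_1$. By uniqueness, the tensor $\sum b_\gamma\otimes e_\gamma$ is invariant. Hence $W-cZ-\sum b_\gamma e'_\gamma=\hbar W_0$ with $W_0\in U(\mfn^+)$ invariant, and the claim gives $W_0\in U(\mfu)$. We conclude that
\[
\sigma(Z)\equiv2E''+\hbar\sum_\gamma b_\gamma e_\gamma'\mod A^+ .
\]
Take the commutator with $y\in\mfg_1$. By Lemma \ref{L:norm}, the right-hand side gives $\hbar E\sum\langle b_\gamma,y\rangle e'_\gamma$ modulo $A^+$. By \eqref{eq:rel2} and Lemma \ref{L:norm}, the left-hand side gives
\[
\sigma[Z,y]-[Z,y']\equiv\frac\hbar2Ey'.
\]
The elements $Ee'_\gamma$ are linearly independent modulo $A^+$, so $\sum\langle b_\gamma,y\rangle e_\gamma=y/2$ for all $y$. This means that
$\sum b_\gamma\otimes e_\gamma=\frac12\sum_a(p_a\otimes\bar p_a-\bar p_a\otimes p_a)$.
\end{proof}

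\subsection{The equation modulo $\mathsf{A}$}
To a frame we attach the element $q=\frac14\sum_a\{p_a,\bar p_a\}$. It satisfies $[q,p_a]=-\frac12Ep_a$ and $[q,\bar p_a]=\frac12E\bar p_a$. By \eqref{eq:rel2}, it follows that
\begin{equation}\label{eq:comm}
[Z+\hbar q,p_a]=0,\qquad[Z-\hbar q,\bar p_a]=0.
\end{equation}

\begin{lemma}\label{L:Z12}
For the standard frame, $Z_1=Z+\hbar q$ and $Z_2=Z-\hbar q$.
\end{lemma}
\begin{proof}
By \eqref{eq:rel1}, it suffices to show that $Q(e_\alpha,e_{\theta-\alpha})=-q$. We compute
\[
\sum_\mu[u_\mu,e_\alpha]\otimes[u^\mu,e_{\theta-\alpha}].
\]
The Cartan subalgebra contributes $(\alpha,\theta-\alpha)\,e_\alpha\otimes e_{\theta-\alpha}=-e_\alpha\otimes e_{\theta-\alpha}$.

The other nonzero terms have $u_\mu=e_\beta$, where $\beta\in\Sigma_0$ and $\gamma=\alpha+\beta$ is a root. Since $\alpha$ is long, the roots $\gamma$ which occur are exactly the elements of $\Sigma'\setminus\{\alpha\}$, and $(\beta,\alpha)=-1$. The form $\langle\,,\,\rangle$ is invariant under $f_\beta$, so
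\[
\langle[e_\beta,e_\alpha],[f_\beta,e_{\theta-\alpha}]\rangle=-\langle[f_\beta,[e_\beta,e_\alpha]],e_{\theta-\alpha}\rangle=-\langle e_\alpha,e_{\theta-\alpha}\rangle=-1 .
\]
The corresponding term is therefore $-e_\gamma\otimes e_{\theta-\gamma}$.
\end{proof}

Together with \eqref{eq:comm}, this proves the first assertion of Theorem \ref{T:Theta}.

\begin{proposition}\label{P:mod}
Every component of $(\mcT-\hbar\rho_1)\Theta-\Theta(\mcT-\hbar\rho_2)$ lies in $\mathsf{A}$.
\end{proposition}
\begin{proof}
For an arbitrary frame, define $\Theta=e^{-\hbar B_2}e^{-\hbar B_1}$ using
\[
B_1=\sum_a\omega(p_a)\otimes p_a+F\otimes(Z+\hbar q),\qquad B_2=\sum_a\omega(\bar p_a)\otimes\bar p_a+\omega(Z-\hbar q)\otimes E .
\]
By Lemma \ref{L:Z12}, the standard frame gives the element of Theorem \ref{T:Theta}. The expression in the statement is $D_1(\Theta)+D_2(\Theta)$, where
\[
D_1(\Theta)=(\sigma\otimes1)\Theta-\hbar\rho_1\Theta,\qquad D_2(\Theta)=(1\otimes\sigma)\Theta+\hbar\Theta\rho_2 .
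\]
Consider the anti-involution $\varpi(x\otimes y)=\omega(y)\otimes\omega(x)$ of the algebra of balanced elements. It preserves $\mathsf{A}$ and interchanges $\rho_1$ and $\rho_2$, and $\varpi D_1(\Theta)=-D_2(\varpi\Theta)$. Moreover, $\varpi\Theta$ is the element attached to the frame $\{\bar p_a,-p_a\}$. It is therefore enough to show that the components of $D_2(\Theta)$ lie in $\mathsf{A}$ for every frame.

Let $M=A^++A^+E''+\sum_{\gamma\in\Sigma_1}A^+e'_\gamma$. By Lemma \ref{L:norm}, $M/A^+$ is an $A^+$-bimodule in which the classes $dx$ of $x'$ and $\eta$ of $E''$ commute with $A^+$. By \eqref{eq:rel2} and Lemma \ref{L:sZ}, $\sigma$ induces a derivation $d:A^+\to M/A^+$ with
\[
d(x)=dx,\qquad d(E)=0,\qquad d(Z+\hbar q)=2\eta+\hbar\sum_ap_a\,d\bar p_a .
\]
We also write $d$ for $1\otimes d$. We must prove that $d\Theta=-\hbar\,\Theta\bar\rho_2$, where
\[
\bar\rho_2=\sum_a\omega(p_a)\otimes dp_a+\sum_a\omega(\bar p_a)\otimes d\bar p_a+2F\otimes\eta
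\]
is the class of $\rho_2$. We have
\[
dB_1=\sum_a\omega(p_a)\otimes dp_a+2F\otimes\eta+\hbar\sum_aF\otimes p_a\,d\bar p_a,\qquad dB_2=\sum_a\omega(\bar p_a)\otimes d\bar p_a .
\]
By \eqref{eq:comm}, $dB_j$ commutes with $B_j$ for $j=1,2$. Hence
\[
d\Theta=-\hbar\,\Theta\left(e^{\hbar B_1}\,dB_2\,e^{-\hbar B_1}+dB_1\right).
\]
Finally, $[B_1,dB_2]=-\sum_aF\otimes p_a\,d\bar p_a$, and this element commutes with $B_1$. The expression in parentheses is thus equal to $\bar\rho_2$.
\end{proof}

\subsection{Existence of a solution}
\begin{proposition}\label{P:exist}
There is a balanced element $X\in\mcA$ such that $X_0=1$ and $(\mcT-\hbar\rho_1)X=X(\mcT-\hbar\rho_2)$.
\end{proposition}
\begin{proof}
Let $\mathcal{P}\subset Y$ be the $\C[\hbar]$-subalgebra generated by $T$ and $\mfg_1$. Since $\mbt(\mathcal{P})\subset Y$, we have homomorphisms
\[
\varphi_1=(\mbt^{-1}\otimes1)\circ\Delta\circ\mbt:\mathcal{P}\to\DY\otimes Y,\qquad\varphi_2=(1\otimes\mbt)\circ\Delta:\mathcal{P}\to Y\otimes\DY .
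\]
For $x\in\mfg_1$, the identity $\Delta(x')=[\mcT-\hbar r,\Delta(x)]$ and the relation $\sum_{\gamma\in\Sigma_1}f_\gamma\otimes[e_\gamma,x]=[x,F]\otimes E$ give
\[
\Delta(x')=x'\otimes1+1\otimes x'+\hbar\sum_{\gamma\in\Sigma_1}[x,f_\gamma]\otimes e_\gamma+\hbar[x,F]\otimes E .
\]
Therefore $\varphi_j(T)=\mcT-\hbar\rho_j$ for $j=1,2$, and
\begin{align*}
\varphi_1(x)&=x\otimes1+1\otimes x'+\hbar\sum_{\gamma\in\Sigma_1}[x,f_\gamma]\otimes e_\gamma+\hbar[x,F]'\otimes E,\\
\varphi_2(x)&=x\otimes1+1\otimes x'.
\end{align*}
In particular, both homomorphisms take values in $(Y\otimes Y)\cap\mcA$. For $u\in\mfu$, the part of order zero of $\varphi_j(u)$ is $u\otimes1$. Given a balanced $X$ with $X_0=1$, write $\psi_X(\cdot)=X\varphi_2(\cdot)X^{-1}$. We need to find $X$ with $\psi_X(T)=\varphi_1(T)$.

\smallskip\noindent\emph{Step 1: order one.}
If $X_1=-\hbar\sum_{\gamma\in\Sigma_1}f_\gamma\otimes e_\gamma$, the formulas above show that $\psi_X$ and $\varphi_1$ agree in orders $0$ and $1$ on $T$ and on $\mfg_1$. They then do so on $\mfu$.

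\smallskip\noindent\emph{Step 2: agreement on $\mfu$.}
Suppose that $\psi_X$ and $\varphi_1$ agree on $\mfu$ in orders less than $n$, where $n\geq2$. Then
\[
c(u)=(\varphi_1(u)-\psi_X(u))_n
\]
is a $1$-cocycle on $\mfu$ with values in $Y\otimes Y^{(n)}$, where $\mfg$ acts by the adjoint action on the first factor. This cocycle has weight $-n$.

Let $V$ be the irreducible finite-dimensional $\mfg$-module of highest weight $\nu$. By Kostant's theorem \cite[Thm.~5.14]{Kos}, $H^1(\mfu,V)$ is the irreducible $\mfg_0$-module of highest weight $\nu-(\nu(\alpha^\vee)+1)\alpha$. The element $\lambda=\theta^\vee$ acts on it by the scalar
\[
\nu(\theta^\vee)-\nu(\alpha^\vee)-1\geq-1 .
\]
The $\mfg$-module $Y\otimes Y^{(n)}$ is a direct sum of such modules $V$. Hence $c(u)=[u\otimes1,b]$ for some $b\in Y^{(-n)}\otimes Y^{(n)}$. After replacing $X$ with $(1-b)X$, the two maps agree on $\mfu$ in order $n$ as well. In the limit we obtain a balanced $X$, with $X_1$ as in Step 1, such that $\psi_X=\varphi_1$ on $\mfu$.

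\smallskip\noindent\emph{Step 3: agreement on $T$.}
Let $D=\varphi_1(T)-\psi_X(T)$. It is balanced, and $D_0=D_1=0$. By Lemma \ref{L:rel}, we have $[[[T,x],y],w]\in U(\mfu)[\hbar]$ for all $x,y,w\in\mfg_1$. Hence
\[
[[[D,\varphi_1(x)],\varphi_1(y)],\varphi_1(w)]=0 .
\]
Let $D_n$ be a nonzero component of minimal order. It is killed by every product of three elements of $\mfg_1$ acting on the first factor, and therefore by $E^2$. But $D_n$ has weight $-n\leq-2$ for the $\mfsl_2$-triple $(E,\lambda,F)$ acting on this factor, and $E^2$ is injective on this weight space. Thus $D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Theta}}
We need one more lemma.

\begin{lemma}\label{L:rigid}
Let $G\in Y^{(-n)}\otimes Y^{(n)}$, with $n>0$.
\begin{enumerate}[font=\upshape]
\item If $[\mcT,G]=0$, then $G=0$.
\item If $[\mcT,G]\in\mathsf{A}$, then $G\in\C[\hbar](F\otimes E)^{n/2}$ for $n$ even, and $G=0$ for $n$ odd.
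\end{enumerate}
\end{lemma}
\begin{proof}
Reduce modulo $\hbar$ and apply symmetrization. Then $G$ becomes a polynomial $\bar G$ in two sets of variables $vt^k$, where $v$ runs over a basis of $\mfg$ made of weight vectors. The algebra $\mathsf{A}$ becomes $S(\mfa^-)\otimes S(\mfa^+)$. The operator $\ad\mcT$ becomes the derivation $\partial$ with $\partial(vt^k)=m\,vt^{k+1}$, where $m$ is the weight of $v$.

Suppose that $\bar G$ involves a variable $vt^k$ of nonzero weight, and take $k$ maximal for the given $v$ and the given tensor factor. Then $\partial\bar G$ involves $vt^{k+1}$. As $n>0$, it follows that $\partial\bar G\neq0$ whenever $\bar G\neq0$. Since $Y\otimes Y$ is free over $\C[\hbar]$, this proves (1).

Now assume that $\partial\bar G\in S(\mfa^-)\otimes S(\mfa^+)$. By the same observation, the only variables of nonzero weight in $\bar G$ are $F$ in the first factor and $E$ in the second. Thus $\bar G=(F\otimes E)^{n/2}\bar P$, where $\bar P$ involves only variables of weight zero, and $\bar P=0$ if $n$ is odd. The assumption on $\partial\bar G$ forces $\bar P$ to be a constant $c$.

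By \eqref{eq:rel2}, $[\mcT,F\otimes E]\in\mathsf{A}$. Since $\mathsf{A}$ is a direct summand of $Y\otimes Y$, the element $\hbar^{-1}(G-c(F\otimes E)^{n/2})$ again satisfies the hypothesis of (2). Its top degree is smaller than that of $G$, and we conclude by induction.
\end{proof}

Let $X$ be as in Proposition \ref{P:exist}. By Part (1) of the lemma, it is the only balanced solution of \eqref{eq:Theta} with $X_0=1$. We shall prove that $X=\Theta$.

Define an anti-involution $*$ on balanced elements by letting it act as $(-1)^n\varsigma\otimes\varsigma$ in order $n$. Since $\varsigma$ fixes $T$ and equals $-1$ on $\mfg$, we have
\[
\varsigma(x')=x',\qquad\varsigma(E'')=-E'',\qquad\varsigma(Z)=Z,\qquad\varsigma(q)=q,
\]
and likewise for the images of these elements under $\omega$. It follows that $*$ fixes $\mcT$, $\rho_1$, $\rho_2$ and $F\otimes E$, and that $B_j^*=-B_j$. In particular $\Theta^*\Theta=1$. Applying $*$ to the equation for $X$ shows that $(X^*)^{-1}$ is also a solution. Hence $X^*X=1$.

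Suppose that $X\neq\Theta$, and let $G=X_n-\Theta_n$ be the nonzero difference of minimal order. Comparing the parts of order $n$ in Propositions \ref{P:mod} and \ref{P:exist}, we get $[\mcT,G]\in\mathsf{A}$. By Lemma \ref{L:rigid}, $G$ is a multiple of $(F\otimes E)^{n/2}$, so $G^*=G$. On the other hand, the part of order $n$ of the identity $X^*X=\Theta^*\Theta$ reads $G^*+G=0$. Thus $G=0$, a contradiction. This completes the proof of Theorem \ref{T:Theta}.\qed

\section{The product formula}\label{sec:Prod}

For $\gamma+k\delta\in\wS$, put
\[
b_{\gamma,k}=-\hbar\,x^-_{\gamma,k}\otimes\Phi_{-z}(x^+_{\gamma,-k-1}).
\]
By Theorem \ref{T:W}, this element lies in $z^{-k-1}(Y\otimes Y)[\![z^{-1}]\!]$. The ordered products of the elements $\exp(b_{\gamma,k})$ therefore converge in the $z^{-1}$-adic topology, and they define elements of $\mcB$.

\subsection{The parabolic factor}\label{ssec:par}
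\begin{proposition}\label{P:par}
Let $i$ be a special node and $\lambda=\lambda_i$. Let
\[
\Pi(z)=\overleftarrow{\prod_{\gamma(\lambda)>0,\ k\geq0}}\exp(b_{\gamma,k}),
\]
with the root vectors and the order of Section \ref{ssec:vectors}. Then
\[
[\mcT(\lambda)+z\,\lambda\otimes1,\ \Pi(z)]=-\hbar\,\Pi(z)\,r(\lambda).
\]
\end{proposition}
\begin{proof}
Let $Y^{\leq0}\subset Y$ be the subalgebra generated by $Y^-$ and the $h_{jr}$. It is mapped into itself by $\mbt^{-1}$. For $k\in\N$, we thus have a homomorphism
\[
\xi_k=\mbt^{-k}\otimes(\Phi_{-z}\circ\mbt^{-k-1}):Y^{\leq0}\otimes Y\to(Y\otimes Y)[z;z^{-1}]\!].
\]
We apply it to each component of $\Theta$, and set $\Theta^{(k)}=\xi_k(\Theta)$. For $\gamma\in\Sigma_1$, we have $-\hbar\,\xi_k(f_\gamma\otimes e_\gamma)=b_{\gamma,k}$. If $i$ is of Heisenberg type, the definition of $x^+_{\theta,n}$ gives
\[
x^+_{\theta,2k}=\mbt^kE,\quad x^+_{\theta,2k+1}=\mbt^kZ_2,\quad x^+_{\theta,-2k-1}=\mbt^{-k-1}Z_1,\quad x^+_{\theta,-2k-2}=\mbt^{-k-1}E .
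\]
Consequently
\[
-\hbar\,\xi_k(F\otimes Z_1)=b_{\theta,2k},\qquad-\hbar\,\xi_k(\omega(Z_2)\otimes E)=b_{\theta,2k+1}.
\]
By the first assertion of Theorem \ref{T:Theta}, $\Theta^{(k)}$ is therefore the part of the product $\Pi(z)$ indexed by the positions in $[k,k+1)$. Thus $\Pi(z)$ is the limit of $\Pi_N=\Theta^{(N-1)}\cdots\Theta^{(1)}\Theta^{(0)}$.

Put $\mcT_z=\mcT-z\,(1\otimes\lambda)$ and $r_k=\xi_k(\rho_2)$. Then $\xi_k(\mcT)=\mcT_z$, $\xi_k(\rho_1)=r_{k+1}$ and $r_0=r$. Applying $\xi_k$ to \eqref{eq:Theta}, we obtain
\[
(\mcT_z-\hbar\, r_{k+1})\,\Theta^{(k)}=\Theta^{(k)}(\mcT_z-\hbar\, r_k).
\]
These identities telescope to $(\mcT_z-\hbar\, r_N)\Pi_N=\Pi_N(\mcT_z-\hbar\, r)$. By Theorem \ref{T:W}, $r_N\in z^{-N}(Y\otimes Y)[\![z^{-1}]\!]$. Letting $N\to\infty$ gives $[\mcT_z,\Pi(z)]=-\hbar\,\Pi(z)\,r$. This is the assertion, because $\ad(1\otimes\lambda)=-\ad(\lambda\otimes1)$ on $\mcB$.
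\end{proof}

\subsection{Proof of Theorem \ref{T:Main}}
Part \eqref{Main:1} and the convexity of $\prec$ were established in Section \ref{sec:Roots}. We turn to Part \eqref{Main:2}.

For $1\leq m\leq\ell+1$, let $\mcR_m\in\mcB_{\mbI_m}$ be the sum of the components $\mcR^-(z)_\beta$ with $\beta$ supported on $\mbI_m$, where $\mbI_{\ell+1}=\emptyset$. Then $\mcR_1=\mcR^-(z)$ and $\mcR_{\ell+1}=1$. Taking the corresponding components of \eqref{eq:R}, we get
\begin{equation}\label{eq:Rm}
[\mcT(h)+z\,h\otimes1,\ \mcR_m]=-\hbar\,\mcR_m\,r_{\mbI_m}(h)\qquad(h\in\mfh).
\end{equation}

Fix $m\leq\ell$. Let $\lambda\in\mfh\cap\mfg_{K_m}$ be the fundamental coweight of $\mfg_{K_m}$ at the node $i_m$, and let $\Pi^{(m)}$ be the product of Proposition \ref{P:par} for $(\mfg_{K_m},i_m)$. We have $\alpha_j(\lambda)=\delta_{j,i_m}$ for all $j\in\mbI_m$. Hence $r_{\mbI_m}(\lambda)=r_{K_m}(\lambda)$ and $r_{\mbI_{m+1}}(\lambda)=0$.

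By \eqref{eq:Rm}, $\mcR_{m+1}$ commutes with $\mcT(\lambda)+z\,\lambda\otimes1$. Proposition \ref{P:par} then shows that $\mcR_{m+1}\Pi^{(m)}$ satisfies the same equation as $\mcR_m$ for $h=\lambda$. These two elements of $\mcB_{\mbI_m}$ have the same components with $\beta(\lambda)=0$, namely those of $\mcR_{m+1}$. By Lemma \ref{L:uniq}, they are equal. It follows that
\[
\mcR^-(z)=\Pi^{(\ell)}\cdots\Pi^{(2)}\Pi^{(1)},
\]
which is the formula for $\mcR^-(z)$. The formula for $\mcR^+(z)$ is obtained by applying $\omega\otimes\omega$ and using Lemma \ref{L:plus}.\qed

\subsection{Proof of Theorem \ref{T:Counter}}
Let $\mfg=\mfsl_3$ and $\gamma=\alpha+\beta$. For any choice of root vectors, a product formula for the order in the statement would give a factorization
\begin{equation}\label{eq:rays}
\mcR^-(z)=P^\beta P^\gamma P^\alpha,
\end{equation}
where $P^\mu\in\mcB$ has $P^\mu_0=1$ and has nonzero components only on $\N\mu$. We show that no such factorization exists.

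Apply Theorem \ref{T:Main} to the enumeration $(\alpha,\beta)$. It gives $\mcR^-(z)=\Pi^{(2)}\Pi^{(1)}$, where $\Pi^{(2)}$ is supported on $\N\beta$ and
\[
\Pi^{(1)}=\overleftarrow{\prod_{k\geq0}}\exp(b_{\alpha,k}+b_{\gamma,k}).
\]
Comparing the components on $\N\beta$ in \eqref{eq:rays}, we get $P^\beta=\Pi^{(2)}$. Hence $P^\gamma P^\alpha=\Pi^{(1)}$. The components of weights $\alpha$ and $\gamma$ give $P^\mu_\mu=\sum_kb_{\mu,k}$ for $\mu=\alpha,\gamma$. The component of weight $\alpha+\gamma$ then gives
\[
\sum_{k,l}b_{\gamma,k}b_{\alpha,l}=\sum_{k\geq l}b_{\gamma,k}b_{\alpha,l}+\sum_{k<l}b_{\alpha,l}b_{\gamma,k},
\qquad\text{that is,}\qquad\sum_{k<l}[b_{\gamma,k},b_{\alpha,l}]=0 .
\]
By \eqref{eq:shift}, $\Phi_{-z}(x^+_{\mu,-k-1})$ has leading term $(-z)^{-k-1}e_\mu$. The coefficient of $z^{-3}$ in the last sum therefore comes from $(k,l)=(0,1)$ alone, and it equals
\[
-\hbar^2\,[f_\gamma,f'_\alpha]\otimes e_\gamma e_\alpha .
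\]
By \eqref{eq:rel1}, $[e'_\alpha,e_\gamma]=\hbar\, Q(e_\alpha,e_\gamma)=\hbar\, e_\alpha e_\gamma$. Applying $\omega$, we get $[f_\gamma,f'_\alpha]=\hbar f_\gamma f_\alpha$. The coefficient is thus $-\hbar^3f_\gamma f_\alpha\otimes e_\gamma e_\alpha\neq0$, a contradiction.\qed

\end{document}
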